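# A short proof that every code embeds in an MDS code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potapov proved that every code is contained in an MDS code of the same length and distance over a larger finite alphabet. We give a half-page proof. The MDS code is defined directly by equations, and one use of Lagrange interpolation shows that it is MDS. For fixed length, the new alphabet has size polynomial in that of the old one, whereas the original proof gives exponential size. An optional appendix improves this to linear size.

## 1. Introduction

Let $Q$ be an alphabet of size $q$, let $0\le t\le d$, and put $k=d-t$. Throughout, $I$ and $J$ range over the $k$-element subsets of $\{1,\dots,d\}$. A *$J$-plane* is the set of all words in $Q^d$ with prescribed symbols in the positions of $J$.

A code $C\subseteq Q^d$ has Hamming distance at least $t+1$ if and only if every plane contains at most one codeword. It is an $\mathrm{MDS}(t,d,q)$ *code* if every plane contains exactly one.

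**Theorem 1.** *Let $C\subseteq Q^d$ have distance at least $t+1$. Then $C$ is contained in an $\mathrm{MDS}(t,d,q')$ code over a finite alphabet $Q'\supseteq Q$. One can take*
$$q'=p^{\,1+t\binom dt}\qquad\text{for any prime } p\ge\max(q,2^d).$$

### Previous results

The existence statement is the main theorem of Potapov [12]. It extends embedding theorems for partial Latin squares (Evans [6], with $q'=2q$), partial Latin cubes (Cruse [4]) and orthogonal partial Latin squares (Lindner [10]). For a pair of orthogonal partial Latin squares, Donovan and Yazıcı [5] gave a construction with $q'=O(q^4)$.

Potapov's proof is the simplest earlier proof of the general theorem that I know. It has three stages:

1. Encode the symbols as unit vectors, and form a Cartesian power of a linear MDS code.
2. From the syndrome of each word of $C$, construct an affine MDS subcode, and switch it for one containing that word.
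3. Use the minimum weight of the dual code to prove that these subcodes are disjoint, so that the switchings are compatible.

The resulting alphabet is exponentially large in $q$.

Much deeper methods give $q'=O_d(q)$. For $k=2$ this follows from Barber, Kühn, Lo, Osthus and Taylor [1] together with Montgomery [11]. For general $k$ it follows from Keevash's partite decomposition theorem [9, Theorem 1.7], applied to the $k$-tuples not covered by $C$.

### What is new

The contribution is the proof in Section 2. It treats all words of $C$ at once and writes down the final code directly. It needs no initial MDS code, product theorem, subcodes, switching, dual code or disjointness argument. Its only tools are finite fields and Lagrange interpolation.

For fixed $d$, the bound it gives is polynomial in $q$. For small $q$ and large $d$, Potapov's bound can be smaller. The appendix, which is not needed for Theorem 1, uses the same construction to give an elementary proof of the bound $q'=O_d(q)$.

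The construction has several antecedents. Enlarging the alphabet to turn a design of prime-power index (here, all of $Q^d$) into one of index one is the *block spreading* idea of Wilson [14] and Blanchard [3]. We do this by an explicit formula that preserves the prescribed code. Keeping separate data for each set $J$ is familiar from secret sharing [8]. Subset sums of evaluation points play a similar role in the codes of Roth and Lempel [13]. No result from these papers is used.

## 2. Proof of Theorem 1

Enlarge $Q$ so that $|Q|=p$. If $t=0$, the set of all words is an MDS code. If $t=d$, any single word is one. So assume $0<t<d$.

Let $F$ be the field with $p^t$ elements. In $F$, put
$$a_i=2^{i-1}\quad(1\le i\le d),\qquad s_J=\sum_{j\in J}a_j .$$
Since $p\ge 2^d$, the $a_i$ are distinct, and so are the $s_J$.

**Labels.** Each $J$-plane has $|F|$ words, at most one of which is in $C$. Label the words of each $J$-plane bijectively by $F$, giving the label $0$ to the word of $C$ if there is one. For each $J$ this defines a map
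$$\ell_J:Q^d\to F$$
that is bijective on every $J$-plane and vanishes on $C$.

**The code.** Consider all choices of a word $x\in Q^d$ and, for each $J$, a polynomial
$$g_J(T)=u_JT^k+v_JT^{k-1}+\cdots\in F[T]$$
of degree at most $k$, such that
$$v_J+s_Ju_J=\ell_J(x)\quad\text{for every }J, \tag{1}$$
$$\sum_J u_J=0. \tag{2}$$
Each choice gives a word of length $d$ whose $i$th symbol is
$$\bigl(x_i,\ (g_J(a_i))_J\bigr)\ \in\ Q':=Q\times F^{\binom dk}.$$
Let $M$ be the set of these words, and identify $Q$ with $Q\times\{0\}\subseteq Q'$. Taking $x\in C$ and all $g_J=0$ shows that $C\subseteq M$.

**$M$ is MDS.** Fix $I$ and prescribe arbitrary symbols of $Q'$ in the positions of $I$. We show that exactly one choice of $x$ and $(g_J)_J$ produces them.

The prescription confines $x$ to an $I$-plane and fixes the values $g_J(a_i)$ for $i\in I$. By interpolation, the polynomials of degree at most $k$ with these values are exactly
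$$g_J=r_J+u_J\prod_{i\in I}(T-a_i),\qquad u_J\in F,$$
where $r_J$ is a known polynomial of degree less than $k$. Let $b_J$ be the coefficient of $T^{k-1}$ in $r_J$. Then $v_J=b_J-s_Iu_J$, so (1) becomes
$$b_J+(s_J-s_I)\,u_J=\ell_J(x)\quad\text{for every }J. \tag{3}$$
Equations (2) and (3) have exactly one solution, found in this order.

- For $J=I$, equation (3) says $\ell_I(x)=b_I$. Exactly one $x$ in the given $I$-plane satisfies it.
- For each $J\ne I$, exactly one $u_J$ then satisfies (3), because $s_J\ne s_I$.
- The remaining unknown $u_I$ does not occur in (3), and exactly one value of it satisfies (2).

So every plane of $(Q')^d$ contains exactly one word of $M$. Finally, $|Q'|=p^{1+t\binom dt}$. ∎

## Appendix. A linear bound

The proof of Theorem 1 is complete. This appendix proves a further quantitative statement.

**Theorem 2.** *For every $d$ there is a constant $K_d$ such that every code $C\subseteq Q^d$ of distance at least $t+1$ is contained in an $\mathrm{MDS}(t,d,q')$ code with $q'\le K_d\,q$.*

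**Proof.** Again assume $0<t<d$.

**Reduction.** Let $\lambda\ge2^d$ be prime. Suppose that $X$ is a multiset of words of $Q^d$ that contains $C$ and has exactly $\lambda$ members in every plane. Treat repeated words as distinct members, and fix one copy of each word of $C$.

Section 2 then applies unchanged, with $F=\mathbb F_\lambda$, with the labels defined on $X$, and with $x$ ranging over $X$. It embeds $C$ in an MDS code over an alphabet of size $|Q|\lambda^{\binom dt}$. So it suffices to find such an $X$ with $|Q|=O_d(q)$ and $\lambda=O_d(1)$.

**Notation.** Fix a prime $r\ge d$, put $D=4^dr^{kt}$, and fix a prime $\lambda\ge3D$. Enlarge $Q$ to $\mathbb F_r^n$, where $q\le r^n\le rq$. Words are now $d\times n$ matrices over $\mathbb F_r$.

Let $L_0\subseteq\mathbb F_r^d$ consist of the evaluations of the polynomials of degree less than $k$ at $d$ fixed distinct points. Let $L\subseteq Q^d$ consist of the words whose columns all lie in $L_0$. By interpolation, $L$ meets every plane exactly once.

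Let $\mathcal P$ be the set of linear projections of $\mathbb F_r^d$ onto $L_0$. It is an affine space with $r^{kt}$ elements. Each $P\in\mathcal P$, acting on columns, maps $Q^d$ linearly onto $L$.

Write $[w]$ for the indicator function of a word $w$. For integer-valued functions $A,B$ on $Q^d$, write $A\sim B$ if they have the same sum on every plane. Write $A\preceq B$ if $A+E\sim B$ for some integer-valued $E\ge0$. The relation $\preceq$ is transitive and respects addition. It suffices to prove
$$\sum_{c\in C}[c]\ \preceq\ \lambda\sum_{y\in L}[y], \tag{4}$$
because $\sum_c[c]+E$ is then the multiplicity function of the required $X$.

**Step 1: moving a word into $L$.** This step is a form of Potapov's switching. Fix $P_0\in\mathcal P$. For every word $w$,
$$[w]\ \preceq\ \sum_{P\in\mathcal P}[w+(P-P_0)w]\ \sim\ \sum_{P\in\mathcal P}[Pw]. \tag{5}$$
The first relation holds because the term with $P=P_0$ is $[w]$.

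For the second, fix $I$. Let $P_I\in\mathcal P$ send each vector to the member of $L_0$ that agrees with it on $I$. Then $w+(P-P_0)w$ agrees on $I$ with $(P_I+P-P_0)w$, and the map $P\mapsto P_I+P-P_0$ permutes $\mathcal P$. So the two sums have the same total on every $I$-plane.

**Step 2: introducing a free choice.** For $c\in C$, $z\in Q^d$ and $S\subseteq\{1,\dots,d\}$, let $w_S(c,z)$ be the word that agrees with $c$ on $S$ and with $z$ elsewhere. We use the standard signed designs built from products of differences (compare [7]). With $\delta$ the Kronecker delta, expand the identity
$$[c]\,(x)=\prod_{i=1}^d\Bigl(\delta_{x_i,z_i}+(\delta_{x_i,c_i}-\delta_{x_i,z_i})\Bigr).$$
A term with more than $k$ difference factors sums to zero on every plane, since one of those factors is in a free position. The other terms add up to an integer combination of the $[w_S(c,z)]$ with $|S|\le k$, each coefficient being at most $2^d$. By (5),
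$$[c]\ \preceq\ B_{c,z}:=2^d\sum_{|S|\le k}\ \sum_{P\in\mathcal P}[P\,w_S(c,z)]. \tag{6}$$
The function $B_{c,z}$ is nonnegative, is supported on $L$, and has total sum at most $D$.

**Step 3: averaging.** Choose $z$ uniformly at random. Fix a word $w$ and a set $S$ with $|S|\le k$. At most $|Q|^{k-|S|}$ words of $C$ agree with $w$ on $S$, so
$$\sum_{c\in C}\Pr\bigl(w_S(c,z)=w\bigr)\le |Q|^{k-|S|}\,|Q|^{-(d-|S|)}=|Q|^{-t}.$$
Each $y\in L$ has $|Q|^t$ preimages under each $P$. Summing over these preimages, and over $S$ and $P$, gives
$$\sum_{c\in C}\mathbb E_z\,B_{c,z}(y)\le D\qquad\text{for every }y\in L. \tag{7}$$

**Step 4: rounding.** We use the method of Beck and Fiala [2]. Give each pair $(c,z)$ the initial weight $\theta_{c,z}=|Q|^{-d}$, so that $\sum_z\theta_{c,z}=1$ for each $c$. The *load* of $y\in L$ is $\sum_{c,z}\theta_{c,z}B_{c,z}(y)$. By (7), each load is initially at most $D$.

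Call a pair *live* if $0<\theta_{c,z}<1$. Call $y$ *heavy* if the unweighted sum of $B_{c,z}(y)$ over the live pairs exceeds $2D$.

Suppose there are $N>0$ live pairs. Fewer than $N/2$ words are heavy, because each $B_{c,z}$ has total sum at most $D$. At most $N/2$ words $c$ occur in live pairs, because each such $c$ occurs in at least two. Keeping all heavy loads and all sums $\sum_z\theta_{c,z}$ fixed therefore imposes fewer than $N$ linear conditions on the live weights. Move the live weights along a line satisfying these conditions until one of them first reaches $0$ or $1$. Repeat until no pair is live.

At the end, each $c$ has exactly one $z(c)$ of weight $1$. The load of $y$ is unchanged while $y$ is heavy, and afterwards it increases by at most $2D$ in total. Hence
$$\sum_{c\in C}B_{c,z(c)}(y)\le3D\le\lambda\qquad\text{for every }y\in L.$$
Summing (6) over $c\in C$, with $z=z(c)$, now gives (4). The resulting alphabet has size at most $r\lambda^{\binom dt}q$. ∎
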